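\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline x}
\newcommand{\uw}{\underline w}
\newcommand{\uz}{\underline z}
\newcommand{\dGP}{d_{\mathrm{GP}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\title{Sharp mixing bounds for the tree-valued process\\
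along a recombining genome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 92D15} (Primary)
{\tt 60G10, 60J90} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Ancestral recombination graph,
Kingman coalescent, maximal correlation, reflection positivity}}

\begin{abstract}
The genealogies of a large neutral population form a stationary
tree-valued process along the genome. Depperschmidt, Pardoux and
Pfaffelhuber showed that polynomials of degree $n$ in two trees at
recombination distance $r$ have covariance $O(n^4/r^2)$, and asked for a
bound which is uniform in $n$. We prove that the optimal bound is of order
$\min(1,n^2/r^2)$. More generally, the maximal correlation between the
genealogies of disjoint samples of sizes $m$ and $n$ is of order
$\min(1,m/r)\min(1,n/r)$, and we find its exact asymptotics for
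$r\gg m+n$. The upper bound allows any number of loci on either side of
the gap. It follows that the process has a trivial tail, although we show
that it is not strongly mixing. We also obtain almost sure uniform
convergence of the finite trees, and show that the trees come down from
infinity at the same speed at all loci simultaneously.
\end{abstract}

\section{Introduction}
In a large population of constant size without selection, the ancestry of
a sample at one locus is described by the coalescent of \citet{Kin}.
Recombination lets neighbouring loci descend from different parents, so
the tree changes as one moves along a chromosome. All these trees are
contained in the \emph{ancestral recombination graph} (ARG) of \citet{Hud}
and \citet{GM}. Statistical methods often treat distant trees as
independent. It is therefore natural to ask how far apart two loci have to
be, and how this distance grows with the sample size.

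For a fixed sample size much is known. \citet{JFS} and \citet{Alb} couple
the ARG for loosely linked loci with independent coalescents. For samples
of size two, \citet{WCH} show ergodicity along the genome, and \citet{Ter}
finds the rate of forgetting of the sequentially Markov approximations.

The work closest to ours is \citet{DPP}. Viewing trees as metric measure
spaces in the sense of \citet{GPW}, they prove in their Theorem~1 that the
process of trees with $N$ leaves converges in law to a c\`adl\`ag process
$(\T_u)$. Their Theorem~2 states that polynomials $\Psi,\Phi$ of degree
$n$, that is, averages of functions $\psi,\phi$ of $n$ sampled leaves,
satisfy
\begin{equation}\label{eq:old}
 |\Cov[\Psi(\T_0),\Phi(\T_u)]|\le
 \frac{C(n)}{\rho^2u^2}\norm\psi_\infty\norm\phi_\infty ,
\end{equation}
where $\rho$ is the recombination rate and $C(n)$ is of order $n^4$. They
leave two questions open. Is there a bound of this kind which is uniform
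in $n$? Does the law of large numbers for the number of families near the
leaves hold at all loci at once? We know of no later improvement of
\eqref{eq:old} and of no answer to either question.

Our main result (Theorem~\ref{T2}) gives \eqref{eq:old} with
$C(n)=25n^2$, with standard deviations in place of supremum norms, and for
functions of arbitrarily many trees. The order of this bound is optimal
for all $n$ and $u$ (Theorem~\ref{T3}). Thus disjoint samples of size $n$
decorrelate exactly when $\rho u\gg n$, whereas the earlier bound needs
$\rho u\gg n^2$. This settles the first question: decay can be made
uniform in one of the two degrees, but not in both. Theorem~\ref{T1}
strengthens the convergence theorem and answers the second question
affirmatively.

\begin{remark}[Notation]
We write $[N]=\{1,\dots,N\}$, $(n)_2=n(n-1)$ and $x\wedge y=\min(x,y)$.
For a finite set $S$, the set of $k$-tuples of distinct elements of $S$ is
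$S^{(k)}$; the set $S^{(0)}$ contains only the empty tuple. Tuples are
underlined, and $\Rightarrow$ is convergence in law. Probability spaces
are complete.
\end{remark}

\section{Genealogies along the genome}
We recall the finite trees (Section~\ref{S:21}) and their limit
(Section~\ref{S:22}), together with the known facts that will be used.

\subsection{The ARG and its trees}\label{S:21}
Let $\mathbb M$ be the space of complete separable metric spaces with a
probability measure of full support, up to measure-preserving isometry.
For $\mathcal X\in\mathbb M$, let $\nu_n^{\mathcal X}$ be the law of the
distance matrix of $n$ independent points sampled from $\mathcal X$. The
Gromov--Prohorov distance $\dGP$ is the infimum of the Prohorov distance
over isometric embeddings into a common space. By \citet{GPW},
$(\mathbb M,\dGP)$ is complete and separable, and convergence in $\dGP$ is
equivalent to weak convergence of $\nu_n$ for every $n$.

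\begin{definition}[ARG and local trees]
Fix a genome $\G=[a,b]$ and $\rho>0$, and put $\ell\coloneqq\rho(b-a)$.
\begin{enumerate}
\item The graph $\mathcal A^N$ starts with $N$ particles, the
\emph{leaves}. Every pair of particles merges at rate $1$. Every particle
splits at rate $\ell$ into a left and a right particle, and the split gets
an independent uniform mark $U\in\G$.
\item The \emph{line of a leaf at locus} $u$ goes to the left at a split
if $u<U$, and to the right otherwise. Let $d_u(i,j)$ be twice the time at
which the lines of $i$ and $j$ at $u$ meet. Then $\T_u^N\in\mathbb M$ is
$([N],d_u)$ with the uniform measure.
\end{enumerate}
\end{definition}

We let $\mathcal A^N$ run forever. The trees depend only on the finitely
many events before it first has a single particle, so $u\mapsto\T^N_u$ is
a c\`adl\`ag step function. The part of $\mathcal A^{N+1}$ ancestral to
$[N]$ is distributed as $\mathcal A^N$ \citep[Section~4.3]{DPP}. We can and
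do realize all these graphs on one probability space as a nested sequence,
whose law is invariant under finite permutations of the leaves.

\subsection{The limit process and its polynomials}\label{S:22}
By Theorem~1 of \citet{DPP}, $(\T_u^N)_{u\in\G}\Rightarrow(\T_u)_{u\in\G}$
in the Skorohod topology. The limits for different $\G$ are consistent and
define a stationary c\`adl\`ag process $(\T_u)_{u\in\R}$. We put
$\F_v\coloneqq\sigma(\T_u:u\le v)$.

\begin{definition}[Polynomials in several trees]
Let $u_1,\dots,u_j$ be loci, not necessarily distinct, and let $\phi$ be a
bounded measurable function of $j$ distance matrices of sizes
$n_1,\dots,n_j$. The random variable
\[
 \Phi=\int\phi\,
 d\bigl(\nu_{n_1}^{\T_{u_1}}\otimes\dots\otimes\nu_{n_j}^{\T_{u_j}}\bigr)
\]
is a \emph{polynomial} with \emph{kernel} $\phi$ and \emph{degree}
$n=n_1+\dots+n_j$. We do not require $n$ to be minimal.
\end{definition}

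Divide the leaves of $\mathcal A^n$ into disjoint sets of sizes
$n_1,\dots,n_j$, and let $R_i$ be the matrix of $d_{u_i}$-distances in the
$i$th set. The same theorem states that
\begin{equation}\label{eq:dual}
 \E[\Phi]=\E[\phi(R_1,\dots,R_j)]
\end{equation}
if $\phi$ is a product of bounded continuous functions of the single
matrices. By a monotone class argument, \eqref{eq:dual} holds for all
kernels. We set
\[
 \sigma(\phi)\coloneqq\Var[\phi(R_1,\dots,R_j)]^{1/2}\le\norm\phi_\infty .
\]
The polynomials with loci in $(-\infty,v]$ form an algebra of bounded
random variables which contains the constants and generates $\F_v$. Hence
they are dense in $L^2(\F_v)$.

\begin{remark}[Families near the leaves]
Let $N_u^\eps$ be the largest number of points of $\T_u$ with pairwise
distances greater than $2\eps$. This is the number of ancestors at time
$\eps$ in the past. For fixed $u$ it is the block count of Kingman's
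coalescent. So, as $\eps\to0$,
\begin{equation}\label{eq:king}
 \eps N_u^\eps\to2\quad\text{a.s.},\qquad
 \sqrt\eps\,(N_u^\eps-2/\eps)\Rightarrow\mathcal N(0,2/3);
\end{equation}
see \citet{Gri} and \citet[Section~4.2]{Ald}.
\end{remark}

\section{Main results}
We begin with convergence, since the path property in the second part is
used later.

\begin{theorem}[Uniform convergence]\label{T1}
Let $\G=[a,b]$ and $\ell=\rho(b-a)$.
\begin{enumerate}
\item Almost surely, $(\T^N_u)_{u\in\G}$ converges uniformly on $\G$ to a
version of $(\T_u)_{u\in\G}$, and
\[
 \E\Bigl[\sup_{u\in\G}\dGP(\T_u^N,\T_u)\Bigr]
 \le3\Bigl(\frac{2+\ell}N\Bigr)^{1/3}.
\]
\item For every $\eps>0$ we have
$\E[\sup_{u,v\in\G}|N_u^\eps-N_v^\eps|]\le4\ell+2$. Almost surely,
\[
 \sup_{u\in\G}|\eps N_u^\eps-2|\to0\qquad\text{as }\eps\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Related path properties]
\citet{PS} found the speed at which the whole ARG comes down from
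infinity. For genealogies which evolve in time rather than along the
genome, path properties of this kind are studied by \citet{DGP}. We do not
claim that the exponent $1/3$ is optimal.
\end{remark}

For $n\ge2$ and $r>0$ define
\[
 \kappa_n(r)\coloneqq
 \begin{cases}\sqrt{(n)_2}/(r-3n),& r\ge5n,\\ 1,& r<5n,\end{cases}
 \qquad\text{so that}\qquad \kappa_n(r)\le1\wedge\frac{5n}r .
\]

\begin{theorem}[Mixing for all degrees]\label{T2}
Let $u>0$, $r=\rho u$ and $m,n\ge2$. Let $\Psi$ be a polynomial of degree
$m$ with kernel $\psi$ and loci in $(-\infty,0]$, and let $\Phi$ be a
polynomial of degree $n$ with kernel $\phi$ and loci in $[u,\infty)$. Then
\begin{equation}\label{eq:main}
 |\Cov[\Psi,\Phi]|\le\kappa_m(r)\kappa_n(r)\,\sigma(\psi)\sigma(\phi)
 \le\frac{25\,mn}{\rho^2u^2}\norm\psi_\infty\norm\phi_\infty .
\end{equation}
Moreover,
\begin{equation}\label{eq:past}
 \bigl\|\E[\Phi\mid\F_0]-\E[\Phi]\bigr\|_{L^2}\le\kappa_n(r)\,\sigma(\phi),
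\end{equation}
and the tail $\sigma$-algebra $\bigcap_{v\in\R}\F_v$ is trivial.
\end{theorem}

These bounds are sharp already for two loci. Let $\Psi$ range over the
polynomials of degree $m$ in $\T_0$ and $\Phi$ over those of degree $n$ in
$\T_u$. With $r=\rho u$, put
\begin{align*}
 \chi_{m,n}(r)&\coloneqq
 \sup\{|\Cov[\Psi,\Phi]|:\sigma(\psi),\sigma(\phi)\le1\},\\
 \gamma_n(r)&\coloneqq
 \sup\{|\Cov[\Psi,\Phi]|:\norm\psi_\infty,\norm\phi_\infty\le1\}
 \qquad(\text{for }m=n).
\end{align*}
By \eqref{eq:dual}, $\chi_{m,n}$ is the maximal correlation between the
trees of two disjoint samples at the two loci. The function $\gamma_n$ is
the best possible factor in \eqref{eq:old}.

\begin{theorem}[Optimality]\label{T3}\leavevmode
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, for all $m,n\ge2$ and
$r>0$,
\begin{gather}
 c\Bigl(1\wedge\frac mr\Bigr)\Bigl(1\wedge\frac nr\Bigr)\le\chi_{m,n}(r)
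 \le25\Bigl(1\wedge\frac mr\Bigr)\Bigl(1\wedge\frac nr\Bigr),
 \label{eq:chi}\\
 c\Bigl(1\wedge\frac nr\Bigr)^2\le\gamma_n(r)
 \le25\Bigl(1\wedge\frac nr\Bigr)^2.\label{eq:gamma}
\end{gather}
\item As $r/(m+n)\to\infty$, uniformly in $m,n\ge2$,
\[
 \chi_{m,n}(r)=(1+o(1))\,\frac{\sqrt{(m)_2(n)_2}}{r^2}.
\]
\item For every $u>0$ we have $\lim_{n\to\infty}\gamma_n(\rho u)=1$ and
\[
 \sup_{A\in\sigma(\T_0),\,B\in\sigma(\T_u)}|\P(A\cap B)-\P(A)\P(B)|
 =\tfrac14 .
\]
In particular, $(\T_u)_{u\in\R}$ is not strongly mixing.
\end{enumerate}
\end{theorem}

\begin{remark}[Uniformity in the degree]
By part~3, no bound which is uniform in both degrees decays at all. In
contrast, \eqref{eq:past} gives decay of order $n/r$ against every square
integrable function of the whole half-line. Since
$\Var[\Psi]\le\sigma(\psi)^2$, letting $m\to\infty$ in \eqref{eq:chi}
shows that this order is optimal too.
\end{remark}

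\begin{remark}[Method]
As observed by \citet{DPP}, two trees depend on each other only through
\emph{joint coalescences}, which take place in both at once. Their proof
couples the trees with independent ones until the first such event. By
Lemma~\ref{l:low} with $t=1/n$, the expected number of joint coalescences
is at least of order $n^3/r^2$ for $r\ge n$. So the order $n^2/r^2$ cannot
be reached by counting them. Instead we estimate a hierarchy of operator
norms, and then separate the two degrees by a reflection argument.
\end{remark}

The usual limit theorems for strongly mixing processes do not apply to
$(\T_u)$, but \eqref{eq:past} can take their place.

\begin{corollary}[Central limit theorem along the genome]\label{cor}
Let $\Phi$ be a polynomial and $\Phi_v$ its translate by $v$. Then
$s^2=\int_\R\Cov[\Phi,\Phi_v]\,dv$ converges absolutely, and
\[
 L^{-1/2}\int_0^L(\Phi_v-\E[\Phi])\,dv\Rightarrow\mathcal N(0,s^2)
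 \qquad\text{as }L\to\infty .
\]
\end{corollary}

\section{Preliminaries}

\subsection{Counting lines in the ARG}
Let $Z_t^N$ be the number of particles of $\mathcal A^N$ at time $t$. A
leaf is \emph{intact} at time $t$ if its line has met no split up to $t$.
Its line up to $t$ is then the same at all loci. Let $K_t^N$ be the number
of particles at time $t$ which carry an intact leaf. These are the lines
of descent of \citet{Gri}, with splits in the role of mutations. Both
numbers increase with $N$, and we denote the limits by $K_t\le Z_t$.

\begin{lemma}[Mean number of lines]\label{l:lines}
For $t>0$,
\[
 2/t-2\ell-1\le\E[K_t]\le\E[Z_t]\le2/t+2\ell+1 .
\]
\end{lemma}

\begin{proof}
In state $k$, the chain $Z^N$ has birth rate $\ell k$ and death rate
$\binom k2$. It is dominated by a Yule process, so its moments are finite.
Put $z=\E[Z_t^N]$ and $c=\ell+\frac12$. Jensen's inequality gives
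$z'\le cz-z^2/2$, that is, $(1/z)'\ge\frac12-c/z$. Hence
$z\le2c/(1-e^{-ct})\le2/t+2c$.

The chain $K^N$ is a pure death chain with rates $\binom k2+\ell k$. Thus
$y=\E[1/(K^N_t+1)]$ satisfies $y'\le\frac12+\ell y$, and
$y\le(\frac1{N+1}+\frac t2)e^{\ell t}$. By Jensen's inequality,
$\E[K_t^N]+1\ge1/y$. Now let $N\to\infty$ in both estimates and use
$e^{-\ell t}\ge1-\ell t$.
\end{proof}

\subsection{The partitioning process}\label{S:42}
In \eqref{eq:dual}, each leaf is followed at one locus only. We call such
a leaf a \emph{gene}, and the locus its \emph{position}. For a finite set
$I$ of genes, let $\xi_t$ be the partition of $I$ according to the
particles which carry their lines at time $t$. This is the partitioning
process; see e.g.\ \citet{EPB}. It is a finite Markov chain which starts
from the partition into singletons and moves as follows.
\begin{enumerate}[(i)]
\item Any two blocks merge at rate $1$.
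\item Any block is \emph{cut} at rate $\rho\,dv$ into its genes to the
left and to the right of $v$. Nothing happens if one part is empty.
\end{enumerate}
The restriction of $\xi$ to a subset of $I$ is again a partitioning
process. The distance of two genes with the same position is twice the
first time at which they share a block.

Suppose now that $I=I_-\cup I_+$, with positions in $(-\infty,0]$ for
$I_-$ and in $[u,\infty)$ for $I_+$, and put $r=\rho u$. Let $X$ and $Y$
be the restrictions of $\xi$ to $I_-$ and $I_+$. A block is \emph{double}
if it meets both sets, and $D_t$ is the set of double blocks of $\xi_t$.
Every transition of $\xi$ is of exactly one of the following types.
\begin{enumerate}[(a)]
\item A merger or cut which changes exactly one of $X$ and $Y$.
\item The cut of a double block $A$ into $A\cap I_-$ and $A\cap I_+$. For
each $A$ this has rate at least $r$.
\item The merger of a block contained in $I_-$ with one contained in
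$I_+$.
\item The merger of two double blocks.
\end{enumerate}
Types (b) and (c) change neither $X$ nor $Y$, and type (d) changes both.

\section{Proof of Theorem~\ref{T1}}
Fix $\eps>0$. The leaves which are intact at time $\eps$ fall into
$K_\eps<\infty$ \emph{families}, according to their particle at that time.
Give the families independent uniform labels from $(0,1]$, and give all
other leaves the label $0$. The labels of the leaves form an exchangeable
sequence with finitely many values. By de Finetti's theorem they are
conditionally i.i.d., and the frequency $F_j^N$ of the $j$th family in
$[N]$ converges to some $F_j>0$. Here the families are ordered by their
labels. The remaining mass $F_0=1-\sum_{j\ge1}F_j$ has mean
$1-e^{-\ell\eps}\le\ell\eps$. The conditional variance of $F_j^N$ is at
most $F_j/N$, so
\begin{equation}\label{eq:freq}
 \E\Bigl[\sum_{j\ge1}|F_j^N-F_j|\Bigr]
 \le\E\Bigl[\sum_{j\ge1}\sqrt{F_j/N}\Bigr]\le\sqrt{\E[K_\eps]/N}.
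\end{equation}

\subsection{Uniform convergence}
Members of one family are within distance $2\eps$ at every locus. The
uniform measures on $[N]$ and $[M]$ can be coupled so that both points lie
in the same family with probability $\sum_{j\ge1}F_j^N\wedge F_j^M$.
Therefore
\begin{equation}\label{eq:cauchy}
 \sup_{u\in\G}\dGP(\T_u^N,\T_u^M)\le2\eps+1-\sum_{j\ge1}F_j^N\wedge F_j^M .
\end{equation}
As $M,N\to\infty$, the upper limit of the left side is at most
$2\eps+F_0$. Its mean is thus at most $(2+\ell)\eps$ for every $\eps$, so
it vanishes a.s. By completeness, $\T^N$ converges uniformly. The limit is
c\`adl\`ag, and it has the law of $\T$ because uniform convergence implies
Skorohod convergence.

Let $M\to\infty$ in \eqref{eq:cauchy}. By \eqref{eq:freq} and
Lemma~\ref{l:lines},
\[
 \E\Bigl[\sup_u\dGP(\T_u^N,\T_u)\Bigr]
 \le(2+\ell)\eps+\sqrt{(2/\eps+2\ell+1)/N}.
\]
Put $\eta=((2+\ell)/N)^{1/3}$ and $\eps=\eta/(2+\ell)$. If $\eta\le1$, the
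right side is at most $\eta+2\eta$. If $\eta>1$, use $\dGP\le1$. This
proves part~1.

\subsection{The number of families}
We claim that for fixed $\eps$, almost surely,
\begin{equation}\label{eq:sand}
 K_\eps\le N_u^\eps\le Z_\eps\qquad\text{for all }u\in\G .
\end{equation}
Among any $Z_\eps+1$ points of $\T_u^N$, two are within distance $2\eps$.
This is a closed condition on the distance matrix. By the portmanteau
theorem it holds for almost all tuples in $\T_u$, and by full support it
holds for all of them. This is the upper bound.

For given $u$, the distance of two leaves from different families depends
only on these families and exceeds $2\eps$. So all these distances are at
least some $\delta>2\eps$. With probability at least
$\prod_{j\ge1}F_j^N$, a sample of $K_\eps$ points from $\T_u^N$ has all
distances at least $\delta$. This condition is closed too, and
$\prod_{j\ge1}F_j>0$. Hence $\T_u$ contains such points, and
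\eqref{eq:sand} follows.

By Lemma~\ref{l:lines}, $\E[Z_\eps-K_\eps]\le4\ell+2$, which gives the
first assertion of part~2. For $\eps_k=k^{-2}$, the sum
$\sum_k\eps_k(Z_{\eps_k}-K_{\eps_k})$ has finite mean, so its terms tend
to zero a.s. With \eqref{eq:sand} and \eqref{eq:king} at the locus $a$,
we get $\sup_u|\eps_kN_u^{\eps_k}-2|\to0$. Since $N_u^\eps$ is monotone in
$\eps$ and $\eps_{k+1}/\eps_k\to1$, the second assertion follows. \qed

\section{Proof of Theorem~\ref{T2}}
We use the setting of Section~\ref{S:42}. The covariance is controlled by
a bilinear form which involves two double blocks. We bound it together
with the corresponding forms for $k$ double blocks
(Sections~\ref{S:61} and~\ref{S:62}), assuming throughout these two
sections that $\#I_-,\#I_+\le n$. Unequal degrees are treated in
Section~\ref{S:63}.

\subsection{Test functions with marked blocks}\label{S:61}

\begin{definition}[Test functions]
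A \emph{left test function of order} $k\ge0$ at time $t$ is a real
function of the form
\[
 f(\ux)=f(X_{t_1},\dots,X_{t_p};X_t,\ux),\qquad\ux\in X_t^{(k)},
\]
for some fixed times $0\le t_1<\dots<t_p\le t$. We put
$\norm f^2=\E[\sum_{\ux\in X_t^{(k)}}f(\ux)^2]$. Right test functions $g$
are defined in the same way from $Y$. If $f$ and $g$ have the same order
and time, let
\[
 Q(f,g)\coloneqq\E\Bigl[\sum_{\uz\in D_t^{(k)}}f(\uz)g(\uz)\Bigr],
\]
where a double block stands for its trace on $I_-$ in $f$, and for its
trace on $I_+$ in $g$. Let $\beta_k$ be the least constant such that
$|Q(f,g)|\le\beta_k\norm f\norm g$ for all $t$ and all $f,g$ of order $k$.
\end{definition}

By the Cauchy--Schwarz inequality $\beta_k\le1$, and $\beta_k=0$ for
$k>n$. To bound $\beta_k$ it is enough to consider $f,g\ge0$.

We regard $\ux$ as the locations of $k$ \emph{markers}, which move with
$X$. At a merger, a marker passes to the merged block. At a cut, it passes
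to the part with the larger positions. Markers on $Y$ move likewise, but
pass to the part with the smaller positions. Thus a marker always chooses
the side which faces the gap $(0,u)$.

For a transition $e$, let $q_e$ be its rate, and let $f^e(\ux)$ be the
value of $f$ at the new state and the new marker locations, the earlier
arguments being unchanged. If two markers meet, this value is $0$. Put
$\nabla_ef=f^e-f$; it vanishes if $e$ does not change $X$. The merger of
the blocks $A$ and $B$ is denoted by $e=AB$.

For $s\le t$ define the test function $f_s$ at time $s$ as follows. Put
markers on $\ux\in X_s^{(k)}$, move them up to time $t$ and evaluate $f$,
with value $0$ if two of them have met. Then $f_s(\ux)$ is the conditional
expectation of the result given $(X_{s'})_{s'\le s}$. We have $f_t=f$.
Between the times $t_i$, Kolmogorov's backward equation reads
\begin{equation}\label{eq:back}
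 \partial_sf_s=-\sum_eq_e\nabla_ef_s .
\end{equation}

Finally, let $\uw^{j,A}$ be the tuple obtained from $\uw$ by inserting the
block $A$ in place $j$. For $f$ of order $k$ and $1\le j\le k$, define
\begin{align*}
 S_jf(\uw)&=\sum_{A\notin\uw}f(\uw^{j,A}),\\
 \Gamma_jf(\uw,A,B)&=2^{-1/2}
 \bigl(f^{AB}(\uw^{j,A})-f(\uw^{j,A})-f(\uw^{j,B})\bigr),\\
 \Gamma_0f(\ux,A,B)&=2^{-1/2}\,\nabla_{AB}f(\ux).
\end{align*}
These are test functions of orders $k-1$, $k+1$ and $k+2$, and the last
two are symmetric in $A,B$. Put
$\mathcal E(f)=\sum_{j=0}^k\norm{\Gamma_jf}^2$. At most $n-k+1$ blocks
lie outside $\uw$, so
\begin{equation}\label{eq:S}
 \norm{S_jf}^2\le(n-k+1)\norm f^2 .
\end{equation}
The same notation is used for right test functions.

\begin{lemma}[Two differential inequalities]\label{l:diff}
Let $f,g\ge0$ be left and right test functions of order $0\le k\le n$ at
time $t$. Put $\lambda=kr-\binom k2$ and $\mu=k(n-k)-\binom k2$. The
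functions $Q(f_s,g_s)$ and $\norm{f_s}^2$ are continuous and piecewise
$C^1$ on $[0,t]$, and
\begin{align}
 \frac d{ds}Q(f_s,g_s)&\le-\lambda Q(f_s,g_s)
 +\sum_{j=1}^kQ(S_jf_s,S_jg_s)+\sum_{j=0}^kQ(\Gamma_jf_s,\Gamma_jg_s),
 \label{eq:dQ}\\
 \frac d{ds}\norm{f_s}^2&\ge\mathcal E(f_s)-\mu\norm{f_s}^2.\label{eq:dN}
\end{align}
The second inequality also holds for $g$.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ use the same times $t_i$. At $t_i$ the
current state is only recorded as a further argument, so there is no jump.
Between these times we apply Dynkin's formula to the finite chain $\xi$,
and we omit the index $s$. By \eqref{eq:back}, the derivative of $Q$ is
$\E[\sum_eq_e\Delta_e]$, where $e$ runs through the transitions of $\xi$
and
\[
 \Delta_e=\Bigl(\text{change of }\sum_{\uz\in D^{(k)}}f(\uz)g(\uz)
 \text{ under }e\Bigr)
 -\sum_{\uz\in D^{(k)}}(g\nabla_ef+f\nabla_eg)(\uz).
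\]
We go through the four types of Section~\ref{S:42}.

(a) The motion of the markers maps the old double blocks bijectively onto
the new ones. For a cut this holds because the part facing the gap is the
one which stays double. Only one of the two factors changes, so
$\Delta_e=0$.

(b) All tuples containing the cut block are lost. Each tuple is lost at
rate at least $kr$. As $f,g\ge0$, the contribution is at most
$-krQ(f,g)$.

(c) The merger of $A\subseteq I_-$ and $B\subseteq I_+$ gives
$\Delta_e=\sum_j\sum_{\uw\in D^{(k-1)}}f(\uw^{j,A})g(\uw^{j,B})$. Summing
over $A$ and $B$, and using $f,g\ge0$, we get a contribution of at most
$\sum_jQ(S_jf,S_jg)$.

(d) Let $e=AB$ with $A,B\in D$. A tuple which contains neither block
contributes $\nabla_ef\,\nabla_eg$ to $\Delta_e$. A tuple which contains
both is lost and has $\nabla_ef=-f$, $\nabla_eg=-g$, so it contributes
$fg$. The remaining tuples come in pairs $\uw^{j,A},\uw^{j,B}$, which turn
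into one new tuple. Write $f_A,f_B$ for the two old values and $f_*$ for
the new one, and similarly for $g$. Such a pair contributes
\begin{align*}
 f_*g_*-\sum_{C\in\{A,B\}}&\bigl(f_Cg_C+g_C(f_*-f_C)+f_C(g_*-g_C)\bigr)\\
 &=(f_*-f_A-f_B)(g_*-g_A-g_B)-(f_Ag_B+f_Bg_A).
\end{align*}
The last bracket is non-negative. Summing over unordered pairs $\{A,B\}$,
we find that type (d) contributes at most
$\binom k2Q(f,g)+\sum_{j=0}^kQ(\Gamma_jf,\Gamma_jg)$. This proves
\eqref{eq:dQ}.

For \eqref{eq:dN} we make the same computation for the chain $X$ and the
sum $\sum_{\ux\in X^{(k)}}f(\ux)^2$. A cut moves tuples injectively, so it
contributes at least $\sum_{\ux}(\nabla_ef(\ux))^2\ge0$. For mergers, the
identities in (d) apply to all pairs of blocks, with $g=f$. Their total
contribution is
\[
 \mathcal E(f)+\binom k2\norm f^2-\E\Bigl[\sum_{j=1}^k\sum_{\uw}
 \sum_{\{A,B\}}2f(\uw^{j,A})f(\uw^{j,B})\Bigr],
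\]
where $A,B$ lie outside $\uw$. Use $2f_Af_B\le f_A^2+f_B^2$ and note that
each $A$ has at most $n-k$ partners $B$. The last expectation is then at
most $k(n-k)\norm f^2$.
\end{proof}

\subsection{Solving the hierarchy}\label{S:62}

\begin{lemma}[Bound for two double blocks]\label{l:beta}
We have $\beta_2\le\kappa_n(r)^2$.
\end{lemma}

\begin{proof}
We may assume $r\ge5n$. We first show that, for $1\le k\le n$,
\begin{equation}\label{eq:rec}
 \beta_k\le\frac{n-k+1}{r-n+k}\,\beta_{k-1}+\max(\beta_{k+1},\beta_{k+2}).
\end{equation}
Let $f,g\ge0$ have order $k$, time $t$ and norm $1$. Put
\[
 W(s)=\tfrac12e^{-\mu(t-s)}\bigl(\norm{f_s}^2+\norm{g_s}^2\bigr).
\]
By \eqref{eq:dN},
$W'(s)\ge\frac12e^{-\mu(t-s)}(\mathcal E(f_s)+\mathcal E(g_s))\ge0$, and
so $0\le W\le W(t)=1$. Estimate the two sums in \eqref{eq:dQ} by the
definition of $\beta_{k-1},\beta_{k+1},\beta_{k+2}$, the inequality
$xy\le(x^2+y^2)/2$ and \eqref{eq:S}. This gives
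\begin{multline*}
 \frac d{ds}\bigl(e^{-\lambda(t-s)}Q(f_s,g_s)\bigr)\\
 \le e^{-(\lambda-\mu)(t-s)}
 \bigl(k(n-k+1)\beta_{k-1}W(s)+\max(\beta_{k+1},\beta_{k+2})W'(s)\bigr).
\end{multline*}
Here $\lambda-\mu=k(r-n+k)>0$, and $Q(f_0,g_0)=0$ because $D_0$ is empty.
Integration over $[0,t]$ yields \eqref{eq:rec}.

Next we show by downward induction on $k$ that
\begin{equation}\label{eq:ind}
 \beta_k\le\frac{n-k+1}{r-3n}\,\beta_{k-1},\qquad1\le k\le n .
\end{equation}
Put $\theta=n/(r-3n)\le\frac12$. If \eqref{eq:ind} holds for all indices
in $(k,n]$, then $\max(\beta_{k+1},\beta_{k+2})\le\theta\beta_k$, since
$\beta_{n+1}=\beta_{n+2}=0$. Now \eqref{eq:rec} gives
$(r-n)(1-\theta)\beta_k\le(n-k+1)\beta_{k-1}$. From $r\ge5n$ we get
$(r-n)\theta\le2n$, so $(r-n)(1-\theta)\ge r-3n$. This proves
\eqref{eq:ind}. The cases $k=1,2$ and $\beta_0\le1$ give the lemma.
\end{proof}

\begin{proposition}[Equal degrees]\label{p:equal}
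Let $\#I_-,\#I_+\le n$. For square integrable functions $F$ and $G$ of the
paths of $X$ and $Y$, respectively,
\[
 |\Cov[F,G]|\le\kappa_n(r)^2\sqrt{\Var[F]\Var[G]} .
\]
\end{proposition}

\begin{proof}
By approximation in $L^2$ we may assume that $F=f$ and $G=g$ are test
functions of order $0$ at some time $t$. After adding constants they are
non-negative. We have $f_0=\E[F]$ and $g_0=\E[G]$. For $k=0$,
\eqref{eq:dQ} gives
\[
 \Cov[F,G]=Q(f_t,g_t)-Q(f_0,g_0)
 \le\beta_2\int_0^t\sqrt{\mathcal E(f_s)\mathcal E(g_s)}\,ds .
\]
By \eqref{eq:dN}, $\int_0^t\mathcal E(f_s)\,ds\le\Var[F]$, and likewise
for $g$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{l:beta}, and
repeat the argument with $-F$.
\end{proof}

\subsection{Reflection of the genome}\label{S:63}
The next lemma is a form of reflection positivity, a device from
statistical mechanics; see \citet{FILS}. For every gene $i\in I$ with
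position $p_i$, add a new gene $i^*$ with position $u-p_i$. Consider the
partitioning process on $I\cup I^*$. If $F$ is a function of its
restriction to $I_-$, let $F^*$ be the same function of its restriction to
$I_-^*$. Define $G^*$ in the same way from $I_+^*$. The dynamics are
symmetric under reflection, so $F^*$ has the law of $F$ and $G^*$ that of
$G$.

\begin{lemma}[Reflection inequality]\label{l:refl}
For square integrable functions $F$ of $X$ and $G$ of $Y$,
\[
 \E[FG]^2\le\E[FF^*]\,\E[G^*G].
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $F$ and $G$ are bounded and depend
only on times in some interval $[0,t]$. Let $J$ be a bounded interval
which is symmetric about $u/2$ and contains all positions. Place the genes
of $I\cup I^*$ independently and uniformly on $M$ sites, and move them by
two independent Poisson mechanisms.
\begin{enumerate}[(i)]
\item For each ordered pair $x\ne y$ of sites, at rate $\frac12$, all
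genes at $x$ move to $y$.
\item For each $(x,y)\in[M]^2$, at rate $\rho M^{-1}dv$ with $v\in J$,
those genes at $x$ whose positions are separated from $u/2$ by $v$ move to
$y$.
\end{enumerate}
Partition the genes according to their sites. Under (i), any two blocks
merge at rate $1$. An event (ii) with $y$ vacant cuts the block at $x$ at
the point $v$. Events (ii) with both $x$ and $y$ occupied have total rate
$O(1/M)$, and the initial sites are distinct with probability $1-O(1/M)$.
So on $[0,t]$ this process converges in total variation to the
partitioning process as $M\to\infty$. It is therefore enough to prove the
inequality for fixed $M$.

Let $\omega$ be the Poisson process in (i). The genes to the left of $u/2$
are moved only by $\omega$ and by events (ii) with $v<u/2$. The genes to
the right are moved only by $\omega$ and by events with $v>u/2$. Hence the
two groups are independent given $\omega$. Put $\bar F=\E[F\mid\omega]$
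and $\bar G=\E[G\mid\omega]$. The symmetry $v\mapsto u-v$ shows that
$\E[F^*\mid\omega]=\bar F$ and $\E[G^*\mid\omega]=\bar G$. Consequently
\[
 \E[FG]=\E[\bar F\bar G],\qquad\E[FF^*]=\E[\bar F^2],\qquad
 \E[G^*G]=\E[\bar G^2],
\]
and the claim is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{T2} and Corollary~\ref{cor}}
Let $I_-$ and $I_+$ be the $m$ and $n$ genes which belong to $\Psi$ and
$\Phi$. Let $F$ and $G$ be the values of $\psi$ and $\phi$ at their
distance matrices, minus the means. Applying \eqref{eq:dual} to $\Psi$,
$\Phi$ and $\Psi\Phi$ gives $\Cov[\Psi,\Phi]=\E[FG]$. Both pairs
$(I_-,I_-^*)$ and $(I_+^*,I_+)$ are separated by the gap $(0,u)$. So
Proposition~\ref{p:equal} yields
\[
 |\E[FF^*]|\le\kappa_m(r)^2\sigma(\psi)^2,\qquad
 |\E[G^*G]|\le\kappa_n(r)^2\sigma(\phi)^2 ,
\]
and \eqref{eq:main} follows from Lemma~\ref{l:refl}.

To prove \eqref{eq:past}, repeat the list of loci of $\Psi$ $L$ times, and
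let $\psi_L$ be the average of the $L$ corresponding copies of $\psi$.
This is a kernel of degree $Lm$ for the same random variable $\Psi$. By
\eqref{eq:dual},
\[
 \sigma(\psi_L)^2=L^{-1}\sigma(\psi)^2+(1-L^{-1})\Var[\Psi].
\]
Use \eqref{eq:main} with $\kappa_{Lm}\le1$ and let $L\to\infty$. We obtain
$|\Cov[\Psi,\Phi]|\le\kappa_n(r)\sigma(\phi)\norm\Psi_{L^2}$. Since the
polynomials $\Psi$ are dense in $L^2(\F_0)$, this is \eqref{eq:past}.

By stationarity, \eqref{eq:past} implies $\E[\Phi\mid\F_v]\to\E[\Phi]$ in
$L^2$ as $v\to-\infty$, for every polynomial $\Phi$. So the indicator of a
tail event is uncorrelated with all polynomials. By density it is
uncorrelated with itself, and the tail is trivial. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Absolute convergence follows from \eqref{eq:main}. We may assume that the
loci of $\Phi$ lie in $(-\infty,0]$. The variables
$V_k=\int_{k-1}^k(\Phi_v-\E[\Phi])\,dv$ are bounded, centred and
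$\F_k$-measurable. They form a stationary sequence, which is ergodic since
the tail is trivial. Put $H_k=V_1+\dots+V_k$. By the theorem of
\citet{MW}, such a sequence satisfies
$k^{-1/2}H_k\Rightarrow\mathcal N(0,\lim_k\Var[H_k]/k)$ provided that
\[
 \sum_{k\ge1}k^{-3/2}\bigl\|\E[H_k\mid V_0,V_{-1},\dots]\bigr\|_{L^2}
 <\infty .
\]
By \eqref{eq:past}, the norms are $O(\log(k+1))$. Finally,
$\Var[H_k]/k\to s^2$ by dominated convergence, and boundedness of $\Phi$
allows non-integer $L$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
The upper bounds in parts 1 and 2 follow from Theorem~\ref{T2}. For the
lower bounds we compare the numbers of coalescences in the two trees
during a time window.

\subsection{Compensated numbers of coalescences}
Let $I_-$ consist of $m$ genes at $0$, and $I_+$ of $n$ genes at $u$. Then
$X$ and $Y$ are Kingman coalescents, and each double block is cut at rate
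exactly $r$. For $t>0$ put
\[
 M_-=\#X_t-\#X_{2t}-\int_t^{2t}\binom{\#X_s}2\,ds ,
\]
and define $M_+$ in the same way from $Y$. These are bounded measurable
functions of the two distance matrices, so they can serve as kernels. Let
$h(s)=(1-e^{-rs})/r$. This function is increasing, and
$h(s)\ge s/(1+rs)$.

\begin{lemma}[Moments of $M_-$ and $M_+$]\label{l:low}
We have $\E[M_-]=0$, $\E[M_-^2]\le t(m)_2/2$ and $\E[M_-^4]\le C_1m^2$
with an absolute constant $C_1$. The same holds for $M_+$ with $n$ in
place of $m$. Moreover, $\E[M_-M_+]$ is the expected number of mergers of
two double blocks in $(t,2t]$, and
\[
 \E[M_-M_+]\ge\frac t2\,(m)_2(n)_2\,e^{-8(m+n)t}\,h(t)^2 .
\]
\end{lemma}

\begin{proof}
The variables $M_\pm$ are increments of compensated counting processes in
the filtration of $\xi$. The process for $M_-$ has intensity at most
$\binom m2$ and quadratic variation at most $m$. This gives the first two
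moments, and the fourth follows from the Burkholder--Davis--Gundy
inequality. The common jumps are the transitions of type (d), so
$\E[M_-M_+]=\int_t^{2t}\E\bigl[\binom{\#D_s}2\bigr]ds$.

Fix $(i,i')\in I_-^{(2)}$ and $(j,j')\in I_+^{(2)}$. For $k=0,1,2$, let
$P_k(s)$ be the probability that exactly $k$ of the sets $\{i,j\}$,
$\{i',j'\}$ are blocks of $\xi_s$, and the rest of these four genes are
singletons. Mergers which involve one of the four genes have total rate at
most $\Lambda=4(m+n)$. The forward equation gives
\[
 P_0'\ge-\Lambda P_0,\qquad P_1'\ge2P_0-(\Lambda+r)P_1,\qquad
 P_2'\ge P_1-(\Lambda+2r)P_2 .
\]
Since $P_0(0)=1$ and $h'=1-rh$, we obtain in turn $P_0\ge e^{-\Lambda s}$,
$P_1\ge2e^{-\Lambda s}h$ and $P_2\ge e^{-\Lambda s}h^2$. Now use
$\E\bigl[\binom{\#D_s}2\bigr]\ge\frac12(m)_2(n)_2P_2(s)$ and integrate.
\end{proof}

\subsection{Maximal correlation}
By Lemma~\ref{l:low}, for every $t>0$,
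\begin{equation}\label{eq:chilow}
 \chi_{m,n}(r)\ge\sqrt{(m)_2(n)_2}\;e^{-8(m+n)t}\,h(t)^2 .
\end{equation}
Choose $t=(r(m+n))^{-1/2}$. As $r/(m+n)\to\infty$, we have $(m+n)t\to0$
and $rh(t)\to1$. This proves part~2.

For \eqref{eq:chi}, put $m'=m\wedge(\lceil r\rceil+1)$ and
$n'=n\wedge(\lceil r\rceil+1)$. Both lie in $[2,r+2]$. A kernel may ignore
some of the sampled points, so $\chi_{m,n}\ge\chi_{m',n'}$. For
$t=1/(r+2)$ we have $h(t)\ge1/(2r+2)$, and \eqref{eq:chilow} gives
\[
 \chi_{m,n}(r)\ge\frac{e^{-16}}8\,\frac{m'n'}{(r+1)^2}
 \ge\frac{e^{-16}}{32}\Bigl(1\wedge\frac mr\Bigr)
 \Bigl(1\wedge\frac nr\Bigr).
\]

\subsection{Bounded kernels}
Let $m=n$, $t=1/n$, $\delta=(1\wedge\frac nr)^2$ and
$V_\pm=M_\pm/\sqrt n$. By Lemma~\ref{l:low}, $\E[V_\pm^2]\le1$,
$\E[V_\pm^4]\le C_1$ and
\[
 \Cov[V_-,V_+]\ge\frac{e^{-16}}2\Bigl(\frac{n-1}{n+r}\Bigr)^2
 \ge c_1\delta,\qquad c_1=\frac{e^{-16}}{32}.
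\]
Put $\widetilde V_\pm=V_\pm\mathbf 1_{\{|V_\pm|\le L\}}$, so that
$\norm{V_\pm-\widetilde V_\pm}_{L^2}\le\sqrt{C_1}/L$. We apply
Proposition~\ref{p:equal} to the pairs $(V_--\widetilde V_-,V_+)$ and
$(\widetilde V_-,V_+-\widetilde V_+)$. Since $\kappa_n(r)^2\le25\delta$,
this gives
\[
 \Cov[\widetilde V_-,\widetilde V_+]\ge\bigl(c_1-50\sqrt{C_1}/L\bigr)\delta .
\]
With the absolute constant $L=100\sqrt{C_1}/c_1$, the kernels
$\widetilde V_\pm/L$ show that $\gamma_n(r)\ge c_1\delta/(2L^2)$. This
proves \eqref{eq:gamma}.

\subsection{Failure of strong mixing}
Fix $u>0$ and let $A_v^\eps=\{N_v^\eps>2/\eps\}$. By Theorem~\ref{T1},
$\sqrt\eps\,(N_0^\eps-N_u^\eps)\to0$ in $L^1$. Together with the central
limit theorem in \eqref{eq:king}, this shows that $\P(A_0^\eps)$,
$\P(A_u^\eps)$ and $\P(A_0^\eps\cap A_u^\eps)$ all tend to $\frac12$ as
$\eps\to0$. So the supremum in part~3 is at least $\frac14$, and no two
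indicators have a larger covariance.

Define a kernel of degree $n$ to be $1$ if more than $2/\eps$ of the $n$
points have pairwise distances greater than $2\eps$, and $-1$ otherwise.
An infinite sample is a.s.\ dense in $\T_v$. Hence the corresponding
polynomial in $\T_v$ converges to $2\cdot\mathbf 1_{A_v^\eps}-1$ as
$n\to\infty$. It follows that
\[
 \liminf_{n\to\infty}\gamma_n(\rho u)\ge
 4\bigl(\P(A_0^\eps\cap A_u^\eps)-\P(A_0^\eps)\P(A_u^\eps)\bigr).
\]
The right side tends to $1$ as $\eps\to0$. Since $\gamma_n\le1$, the proof
is complete. \qed

\begin{thebibliography}{99}

\bibitem[Alberti(2023)]{Alb}
Alberti, F. (2023). Asymptotic sampling distributions made easy: loose
linkage in the ancestral recombination graph. arXiv:2301.07394.

\bibitem[Aldous(1999)]{Ald}
Aldous, D. (1999). Deterministic and stochastic models for coalescence
(aggregation and coagulation): a review of the mean-field theory for
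probabilists. \emph{Bernoulli} 5, 3--48.

\bibitem[Depperschmidt, Greven and Pfaffelhuber(2013)]{DGP}
Depperschmidt, A., A. Greven and P. Pfaffelhuber (2013). Path-properties
of the tree-valued Fleming--Viot process. \emph{Electron. J. Probab.} 18,
no.~84.

\bibitem[Depperschmidt, Pardoux and Pfaffelhuber(2015)]{DPP}
Depperschmidt, A., \'E. Pardoux and P. Pfaffelhuber (2015). A mixing
tree-valued process arising under neutral evolution with recombination.
\emph{Electron. J. Probab.} 20, no.~94, 1--22. Numbering as in
arXiv:1505.01165.

\bibitem[Esser et al.(2016)]{EPB}
Esser, M., S. Probst and E. Baake (2016). Partitioning, duality, and
linkage disequilibria in the Moran model with recombination.
\emph{J. Math. Biol.} 73, 161--197.

\bibitem[Fr\"ohlich et al.(1978)]{FILS}
Fr\"ohlich, J., R. Israel, E. H. Lieb and B. Simon (1978). Phase
transitions and reflection positivity.~I. \emph{Comm. Math. Phys.} 62,
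1--34.

\bibitem[Greven et al.(2009)]{GPW}
Greven, A., P. Pfaffelhuber and A. Winter (2009). Convergence in
distribution of random metric measure spaces ($\Lambda$-coalescent measure
trees). \emph{Probab. Theory Related Fields} 145, 285--322.

\bibitem[Griffiths(1984)]{Gri}
Griffiths, R. C. (1984). Asymptotic line-of-descent distributions.
\emph{J. Math. Biol.} 21, 67--75.

\bibitem[Griffiths and Marjoram(1997)]{GM}
Griffiths, R. C. and P. Marjoram (1997). An ancestral recombination graph.
In \emph{Progress in Population Genetics and Human Evolution}, 257--270.
Springer.

\bibitem[Hudson(1983)]{Hud}
Hudson, R. R. (1983). Properties of a neutral allele model with intragenic
recombination. \emph{Theor. Popul. Biol.} 23, 183--201.

\bibitem[Jenkins et al.(2015)]{JFS}
Jenkins, P. A., P. Fearnhead and Y. S. Song (2015). Tractable diffusion
and coalescent processes for weakly correlated loci.
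\emph{Electron. J. Probab.} 20. arXiv:1405.6863.

\bibitem[Kingman(1982)]{Kin}
Kingman, J. F. C. (1982). The coalescent.
\emph{Stochastic Process. Appl.} 13, 235--248.

\bibitem[Maxwell and Woodroofe(2000)]{MW}
Maxwell, M. and M. Woodroofe (2000). Central limit theorems for additive
functionals of Markov chains. \emph{Ann. Probab.} 28, 713--724.

\bibitem[Pardoux and Salamat(2009)]{PS}
Pardoux, \'E. and M. Salamat (2009). On the height and length of the
ancestral recombination graph. \emph{J. Appl. Probab.} 46, 669--689.

\bibitem[Terhorst(2026)]{Ter}
Terhorst, J. (2026). Rates of forgetting for the sequentially Markov
coalescent. arXiv:2604.20629.

\bibitem[Wilton et al.(2015)]{WCH}
Wilton, P. R., S. Carmi and A. Hobolth (2015). The SMC' is a highly
accurate approximation to the ancestral recombination graph.
\emph{Genetics} 200, 343--355.

\end{thebibliography}
\end{document}
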